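# A short proof of Atkinson's theorem on minimal faces of $\mathbb{H}\mathrm{om}(N,R^{\mathcal U})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atkinson proved that the minimal face of Brown's convex set $\mathbb{H}\mathrm{om}(N,R^{\mathcal U})$ containing $[\pi]$ has dimension one less than that of the center of $\pi(N)'\cap R^{\mathcal U}$, and is a simplex when this dimension is finite. He also computed the relative commutant of a convex combination of extreme points. We derive all three statements directly from the convex structure and elementary comparison of projections, without tensor products or estimates. As a complement, we identify the minimal face for an arbitrary center.

## 1. Introduction

Let $N$ be a separable II$_1$ factor. Let $M=R^{\mathcal U}$ be the ultrapower of the hyperfinite II$_1$ factor along a free ultrafilter on $\mathbb N$, with trace $\tau$. Let $K=\mathbb{H}\mathrm{om}(N,M)$ be Brown's convex set [B] of unitary equivalence classes of unital $*$-homomorphisms $\pi:N\to M$. Put
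$$A_\pi=\pi(N)'\cap M,$$
and let $Z_\pi$ be the center of $A_\pi$.

A *face* of $K$ is a convex subset that contains $y_1,y_2\in K$ whenever it contains $ty_1+(1-t)y_2$ for some $0<t<1$. Let $F_{[\pi]}$ be the smallest face containing $[\pi]$. Its dimension is the least $d$ such that it embeds affinely in $\mathbb R^d$, or $\infty$ if there is no such $d$.

**Theorem** (Atkinson [A, Theorem 1.2]). *Let $\pi:N\to M$ be an embedding.*

1. *$\dim F_{[\pi]}+1=\dim Z_\pi$, where both sides may be $\infty$.*
2. *If $\dim Z_\pi=n<\infty$, then $F_{[\pi]}$ is a simplex with $n$ vertices.*
3. *If $[\varphi]=\sum_{j=1}^n t_j[\pi_j]$, where $t_j>0$, $\sum t_j=1$ and the $[\pi_j]$ are distinct extreme points, then $A_\varphi\cong\bigoplus_{j=1}^n A_{\pi_j}$.*

Distinctness in (3) is omitted from the statement in [A] but assumed in its proof. It is necessary, since $[\pi]=\frac12[\pi]+\frac12[\pi]$.

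### Previous work

Brown [B, Proposition 5.2] proved that $[\pi]$ is extreme exactly when $A_\pi$ is a factor. To my knowledge, the only proof of the full theorem is Atkinson's. It proceeds as follows.

- For (2), it uses an isomorphism $R\bar\otimes R\cong R$ to rescale the cutdowns of $\pi$, and constructs unitaries to show that the cutdowns form a convex set. It then transports the minimal central projections through this isomorphism, brings all cutdowns to a common trace, and checks that the resulting coordinates are affine [A, §3].
- For (3), it proves a Schur lemma for corners of equal trace. It cuts the summands into small equal pieces and remainders, estimates the remainders in $2$-norm, and passes to a limit [A, §§4–5].
- The infinite case of (1) is deduced from (3) by decomposing a point of a finite-dimensional face into extreme points.

Munteanu and Păunescu [MP, §2] adapted the description of the minimal face by cutdowns to sofic representations, again using tensor products to prove convexity. Brown and Capraro [BC] constructed a semigroup of classes of non-unital homomorphisms, and Chirvasitu [C] studied its order. Weighting a cutdown by its trace, as we do below, follows their point of view.

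### What is new

The contribution is a simpler proof, based on three observations.

- The projections that [A] constructs with tensor products are supplied by the identity $x=tx+(1-t)x$. Convexity of the set of cutdowns follows from a fact about arbitrary convex sets.
- We map a simplex *into* the face, so the map is automatically affine. It is injective for every finite central partition of unity. This handles finite- and infinite-dimensional centers together, independently of (3).
- Polar decomposition inside $A_\varphi$ produces subprojections of equal trace, whatever the weights $t_j$. This removes the subdivision and the limit from (3).

We assume only that Brown's operations are well defined and make $K$ a convex set, which the statement of the theorem presupposes, together with textbook facts about finite von Neumann algebras. We use no result of [A]. Brown's facts about cutdowns, which [A] quotes, are reproved in §2. His characterization of extreme points is not used, and is recovered from (1).

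The proof occupies §§2–3. Section 4 gives a strengthening that the proof does not need.

## 2. Projections and convex decompositions

### The convex structure

Let $p\in M$ be a nonzero projection. Lift it to projections $p_k\in R$ of trace $\tau(p)$, and choose isomorphisms $\theta_k:p_kRp_k\to R$. The induced isomorphism $\theta:pMp\to M$ is called *standard for $p$*. It multiplies traces by $1/\tau(p)$.

Given projections $e_1,\dots,e_n$ with sum $1$ and traces $t_i>0$, and standard isomorphisms $\theta_{e_i}$ for them, Brown defines
$$\sum_i t_i[\rho_i]=\Big[\sum_i\theta_{e_i}^{-1}\circ\rho_i\Big].\tag{2.1}$$
This is independent of all choices and obeys the usual rules for convex combinations [B, §4]. As in [A], we regard $K$ as a convex subset of a real vector space [CF].

Replacing $K$ by $K\times\{1\}$, we form the convex cone
$$C=\{tx:t\ge0,\ x\in K\},$$
in which a nonzero element $tx$ determines both $t$ and $x$.

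Two properties follow from the definition of a standard isomorphism. Let $\theta=(\theta_k)$ be standard for $q$.

**(S1)** *If $v^*v=p$ and $vv^*=q$, then $\theta\circ\operatorname{Ad}v$ is standard for $p$.* Extend $v$ to a unitary, lift that to unitaries $u_k$, and use $\theta_k\circ\operatorname{Ad}u_k$.

**(S2)** *If $0\ne p\le q$ and $\theta'=(\theta_k')$ is standard for $\theta(p)$, then $\theta'\circ\theta|_{pMp}$ is standard for $p$.* Pull back the lift of $\theta(p)$ by the $\theta_k$, and use $\theta_k'\circ\theta_k$.

### Cutdowns

Fix $\pi$ and write $A=A_\pi$. For a nonzero projection $p\in A$, the *cutdown* of $\pi$ is
$$\pi_p(a)=\theta(p\pi(a)),$$
where $\theta$ is standard for $p$.

Its class does not depend on $\theta$ [B, Lemma 3.3.3]. Indeed, for any choices, (2.1) gives $[\pi]=\tau(p)[\pi_p]+\tau(1-p)[\pi_{1-p}]$, the last term being absent if $p=1$. Keep the choice for $1-p$ fixed and solve for $[\pi_p]$.

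An element of $pMp$ commutes with $p\pi(N)$ exactly when it commutes with $\pi(N)$. Hence
$$\theta(pAp)=A_{\pi_p}.\tag{2.2}$$

Define
$$m(p)=\tau(p)[\pi_p]\in C,\qquad m(0)=0.$$
Write $p\sim q$ for Murray–von Neumann equivalence *in $A$*. The following lemma restates Brown's basic facts about cutdowns. In particular, (b) is [B, Proposition 3.3.4].

**Lemma.** *Let $p,q\in A$ be projections and let $c_1,\dots,c_n\in C$.*

*(a) $m(q)=\sum c_i$ if and only if $q$ is a sum of orthogonal projections $p_i\in A$ with $m(p_i)=c_i$.*

*(b) $m(p)=m(q)$ if and only if $p\sim q$.*

*Proof.* (a) We may discard zero terms and assume $q\neq0$.

First let $q=1$. If $1=\sum p_i$, then $\pi=\sum\theta_{p_i}^{-1}\circ\pi_{p_i}$, so $[\pi]=\sum m(p_i)$ by (2.1). Conversely, suppose $[\pi]=\sum t_i[\rho_i]$. By (2.1), $\pi=\operatorname{Ad}u\circ\sum\theta_{e_i}^{-1}\circ\rho_i$ for some unitary $u$. The projections $p_i=ue_iu^*$ lie in $A$ and sum to $1$. By (S1), $\theta_{e_i}\circ\operatorname{Ad}u^*$ is standard for $p_i$, and it sends $p_i\pi(a)$ to $\rho_i(a)$. So $m(p_i)=t_i[\rho_i]$.

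For general $q$, let $\theta$ be the standard isomorphism defining $\pi_q$. By (2.2), the projections of $A_{\pi_q}$ are the $\theta(e)$ with $e\le q$ a projection in $A$. We have $\tau(\theta(e))=\tau(e)/\tau(q)$, and (S2) gives $[(\pi_q)_{\theta(e)}]=[\pi_e]$ for $e\ne0$. Apply the first case to $\pi_q$ and multiply by $\tau(q)$.

(b) Either condition implies $\tau(p)=\tau(q)$, so assume that these traces are equal and nonzero. Choose $v\in M$ with $v^*v=p$ and $vv^*=q$. Define $\pi_q$ using a standard $\theta$, and define $\pi_p$ using $\theta\circ\operatorname{Ad}v$, as (S1) allows. Then $[\pi_p]=[\pi_q]$ exactly when some unitary $w\in qMq$ satisfies
$$(wv)\pi(a)(wv)^*=q\pi(a)\qquad(a\in N).$$
Since $p$ and $q$ commute with $\pi(N)$, this identity is equivalent to $wv\in A$. The elements $wv$ are precisely the partial isometries in $M$ from $p$ onto $q$, so the condition is $p\sim q$. $\square$

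## 3. Proof of the theorem

### The minimal face

We use the usual description of the face generated by a point of a convex set:
$$F_{[\pi]}=\{y\in K:\ [\pi]=\varepsilon y+c\ \text{ for some }\varepsilon>0,\ c\in C\}.$$
To check it, call the right side $G$, and note that $\varepsilon$ can always be decreased. Taking $\varepsilon<1$ shows that every face containing $[\pi]$ contains $G$. Taking a common $\varepsilon$ for two points shows that $G$ is convex. Substituting $y=ty_1+(1-t)y_2$ shows that $G$ is a face. Finally, $[\pi]\in G$.

By Lemma (a) with $q=1$, this says
$$F_{[\pi]}=\{[\pi_p]:\ p\in A\text{ a nonzero projection}\}.\tag{3.1}$$

### Parts (1) and (2)

Let $z_1,\dots,z_n\in Z_\pi$ be any nonzero projections with sum $1$, and put $x_i=[\pi_{z_i}]\in F_{[\pi]}$. On the simplex $\Delta$ of probability vectors in $\mathbb R^n$, define the affine map
$$\Lambda:\Delta\to F_{[\pi]},\qquad \Lambda(t)=\sum_i t_ix_i.$$

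Suppose $s\in\mathbb R^n$ satisfies $0\le s_i\le\tau(z_i)$ for all $i$. Applying Lemma (a) to
$$m(z_i)=s_ix_i+(\tau(z_i)-s_i)x_i$$
gives a projection $e_i\le z_i$ in $A$ with $m(e_i)=s_ix_i$. The projection $e(s)=\sum e_i$ then satisfies
$$m(e(s))=\sum_i s_ix_i,\qquad \tau(e(s)z_i)=s_i.\tag{3.2}$$

*The map $\Lambda$ is injective.* Suppose $\Lambda(t)=\Lambda(t')$, and let $\varepsilon=\min_i\tau(z_i)$. By (3.2) and Lemma (b), $e(\varepsilon t)\sim e(\varepsilon t')$. Since $z_i$ is central, $e(\varepsilon t)z_i\sim e(\varepsilon t')z_i$. Taking traces gives $t_i=t_i'$.

*If the $z_i$ are minimal in $Z_\pi$, then $\Lambda$ is surjective.* Let $p\in A$ be a nonzero projection and put $s_i=\tau(pz_i)$. The projections $pz_i$ and $e(s)z_i$ have the same trace in the finite factor $Az_i$, so they are equivalent. Hence $p\sim e(s)$, and Lemma (b) gives $\tau(p)[\pi_p]=\sum s_ix_i$. Thus $[\pi_p]=\Lambda(s/\tau(p))$, and $\Lambda$ is onto by (3.1).

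If $\dim Z_\pi=n<\infty$, take the $z_i$ to be its $n$ minimal projections. Then $\Lambda$ is an affine bijection, so $F_{[\pi]}$ is a simplex with $n$ vertices and has dimension $n-1$.

If $\dim Z_\pi=\infty$, then $Z_\pi$ contains partitions of unity of every finite length $n$. Injectivity of $\Lambda$ gives $\dim F_{[\pi]}\ge n-1$ for every $n$. This proves (1) and (2).

### Part (3)

We apply the Lemma to $\varphi$, so now $A=A_\varphi$. By (a), there are projections $p_j\in A$ with sum $1$ and $m(p_j)=t_j[\pi_j]$. If $e\le p_j$ is a nonzero projection in $A$, then $t_j[\pi_j]=m(e)+m(p_j-e)$. Extremality of $[\pi_j]$ therefore gives $[\varphi_e]=[\pi_j]$.

Suppose $0\ne x\in p_iAp_j$. By polar decomposition, the left and right supports of $x$ are equivalent nonzero projections $e\le p_i$ and $f\le p_j$ in $A$. By (b),
$$[\pi_i]=[\varphi_e]=[\varphi_f]=[\pi_j],$$
so $i=j$. Thus all off-diagonal corners of $A$ vanish, and (2.2) gives
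$$A_\varphi=\bigoplus_j p_jAp_j\cong\bigoplus_j A_{\pi_j}.\qquad\square$$

The use of polar decomposition here comes from Atkinson's Schur lemma [A, §4]. The saving lies in applying it directly in $A_\varphi$.

## 4. Complement: the minimal face for an arbitrary center

The Lemma also identifies $F_{[\pi]}$ when the center is infinite-dimensional. This identification is not in [A], and I do not know of an earlier statement of it.

Let $T:A_\pi\to Z_\pi$ be the center-valued trace. It is normal, positive, unital and $Z_\pi$-linear, and $\tau\circ T=\tau$. Projections satisfy $p\sim q$ exactly when $T(p)=T(q)$ [KR, Chapter 8].

**Proposition.** *The formula $D([\pi_p])=T(p)/\tau(p)$ defines an affine bijection*
$$D:F_{[\pi]}\longrightarrow\{h\in Z_\pi:\ h\ge0,\ \tau(h)=1\}.$$

*Proof.* Let $I\subset C$ be the range of $m$. By Lemma (b), $\Psi(m(p))=T(p)$ defines an injection of $I$ into the positive part of $Z_\pi$. By Lemma (a), if $c,d\in C$ and $c+d\in I$, then $c,d\in I$ and
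$$\Psi(c+d)=\Psi(c)+\Psi(d).$$
For $c\in I$, the map $t\mapsto\Psi(tc)$ on $[0,1]$ is therefore additive and increasing. Hence $\Psi(tc)=t\Psi(c)$, first for rational $t$ and then, by monotonicity, for all $t\in[0,1]$.

For $y\in F_{[\pi]}$, it follows that $\Psi(\varepsilon y)/\varepsilon$ is the same for all $\varepsilon>0$ with $\varepsilon y\in I$. When $y=[\pi_p]$, its value is $T(p)/\tau(p)$. So $D$ is well defined. Using one small $\varepsilon$ for finitely many points at once shows that $D$ is injective and affine.

For surjectivity, apply Lemma (a) repeatedly, halving the remainder each time. This gives orthogonal projections $e_1,e_2,\dots\in A_\pi$ with $m(e_k)=2^{-k}[\pi]$, and so $T(e_k)=2^{-k}1$. Given $h\ge0$ in $Z_\pi$ with $\tau(h)=1$, use the Borel functional calculus to write the binary expansion
$$h/\|h\|=\sum_{k\ge1}2^{-k}z_k$$
with projections $z_k\in Z_\pi$. The projection $p=\sum_k e_kz_k$ has $T(p)=h/\|h\|$ and $\tau(p)=1/\|h\|$. Thus $D([\pi_p])=h$. $\square$
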